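\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hodge}{\mathord{*}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Conformal equivalence by bidegrees]{A short proof of the conformal
  equivalence theorems in dimensions $\mathbf 6$ and $\mathbf 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  An almost Hermitian $6$-manifold of class $\cW_1+\cW_4$ is locally
  conformally K\"ahler or globally conformal to a nearly K\"ahler
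  manifold.  In the second case, if it is compact, its scalar curvature
  is constant exactly when it is itself nearly K\"ahler or a round
  sphere.  The same holds for $G_2$-manifolds of class $\cX_1+\cX_4$,
  with `parallel' in place of `K\"ahler'.  A shorter proof of these
  theorems of Cleyton and Ivanov is given.  The six-dimensional
  classification is obtained from two applications of $d^2=0$, each
  followed by a comparison of bidegrees.  It needs neither a connection
  nor the torsion decomposition for $SU(3)$-structures.
\end{abstract}
\maketitle

\section{Introduction}

The intrinsic torsion of a $G_2$-structure splits into four components
$\cX_1,\dots,\cX_4$, according to Fern\'andez \& Gray~\cite{FG}, and that
of an almost Hermitian structure into four components
$\cW_1,\dots,\cW_4$, according to Gray \& Hervella~\cite{GH}.  The first
component defines the nearly parallel and the nearly K\"ahler structures.
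The fourth is the Lee form, which is the component created by a conformal
change.

For the class $\cX_1+\cX_4$ the Lee form is closed, see Mart\'in
Cabrera~\cite{MC1}.  Butruille~\cite{Bu} proved the same for
$\cW_1+\cW_4$ in dimension six.  Cleyton \& Ivanov~\cite{CI} showed that
in both cases the Lee form is even exact, unless the first component
vanishes identically.  These are Theorems~\ref{thm:g2} and~\ref{thm:nk}
below.  From them they deduced the two results that follow.

Throughout, manifolds are connected and without boundary, and the terms
`nearly parallel' and `nearly K\"ahler' exclude the torsion-free case.

\begin{theorem}\label{main1}
  Let $(M^7,g,\phi)$ be a compact $G_2$-manifold which is locally
  conformal to a nearly parallel one or, more generally, lies in
  $(\cX_1+\cX_4)\setminus\cX_4$.  The scalar curvature of $g$ is constant
  precisely when $\phi$ is nearly parallel or $(M,g)$ is isometric to a
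  round sphere.
\end{theorem}

\begin{theorem}\label{main2}
  Let $(M^6,g,J)$ be a compact almost Hermitian manifold which is locally
  conformal to a nearly K\"ahler one or, more generally, lies in
  $(\cW_1+\cW_4)\setminus\cW_4$.  The scalar curvature of $g$ is constant
  precisely when $(g,J)$ is nearly K\"ahler or $(M,g)$ is isometric to a
  round sphere.
\end{theorem}

The statements in~\cite{CI} allow a metric conformal to the round one.
Isometry is the stronger conclusion, and it is what the converse requires.

Our purpose is to prove all four theorems more simply.  Most of the work
in the existing proofs lies in dimension six.  The argument of~\cite{CI}
starts from the torsion forms of an $SU(3)$-structure and normalizes
scale and phase.  It then plays three differential relations against a
further identity involving the Nijenhuis tensor.  A density argument gives
closedness of the Lee form, and exactness is a separate step.

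The closest argument to ours is the later one of Mart\'in
Cabrera~\cite[Proposition~3.6]{MC2}.  He differentiates the structure
equations of the complex volume form given by $d\omega$, and arrives at
the formula for the Lee form in Theorem~\ref{thm:nk}.
Equation~\eqref{eq:dPsi} below is an unnormalized complex version of his
equations, and we differentiate it too.  His proof depends on general
expressions for the components of the derivative of the Lee form in terms
of the minimal connection~\cite[Proposition~3.4]{MC2}, and on computing a
divergence of the intrinsic torsion.

Here these tensor calculations are replaced by two comparisons of
bidegrees.  They give the equation $df+f\theta=0$ on the whole manifold,
where $\theta$ is the Lee form and $f$ is a multiple of
$\abs{(d\omega)^{3,0}}^2$.  Integration along paths then yields the global
statement, without first proving that $\theta$ is closed.  This is the
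content of sections~\ref{sec:herm} and~\ref{sec:nk}.

The $G_2$ computation in section~\ref{sec:g2} is that of~\cite{MC1,CI},
slightly condensed.  The last step, in section~\ref{sec:proof}, is Obata's
argument, as in~\cite{CI}; we write it out.  Beyond the description of the
torsion classes and standard linear algebra, we quote only the Einstein
property of the two model geometries and the characterization of the
sphere by a Hessian equation.

\section{A lemma}

The following is the globalization lemma of~\cite{CI} with the hypothesis
$d\theta=0$ removed.

\begin{lemma}\label{lem:ode}
  If a real function $f$ and a real one-form $\theta$ on $M$ satisfy
  $df+f\theta=0$, then either $f\equiv0$, or $f$ has no zeros and
  $\theta=-d\log\abs f$.
\end{lemma}
\begin{proof}
  Along any smooth path $c$ the function
  $f(c(t))\exp\int_0^t\theta(\dot c)$ has zero derivative.  So if $f$
  vanishes at one point, it vanishes at every point.
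\end{proof}

\section{The $G_2$ case}
\label{sec:g2}

A $G_2$-structure $\phi$ with metric $g$ belongs to $\cX_1+\cX_4$ when
\begin{equation}\label{eq:g2}
  d\phi=\tau_0\Hodge\phi+3\tau_1\wedge\phi,\qquad
  d\Hodge\phi=4\tau_1\wedge\Hodge\phi
\end{equation}
for a function $\tau_0$ and a one-form $\tau_1$.  The subclasses $\cX_1$
and $\cX_4$ are given by $\tau_1=0$ and by $\tau_0=0$.  For a positive
function $t$ the structure $t^3\phi$ has metric $t^2g$ and dual form
$t^4\Hodge\phi$.  Hence it satisfies~\eqref{eq:g2} with
\begin{equation}\label{eq:g2conf}
  \tilde\tau_0=\tau_0/t,\qquad \tilde\tau_1=\tau_1+d\log t.
\end{equation}

We use two pointwise facts, see~\cite[\S2]{Br1}.  Wedging with
$\Hodge\phi$ is injective on one-forms, and a two-form $\sigma$ with
$\sigma\wedge\Hodge\phi=0$ satisfies
$\sigma\wedge\sigma\wedge\phi=-\abs\sigma^2\vol$.

Applying $d$ to~\eqref{eq:g2} gives
\[
  (d\tau_0+\tau_0\tau_1)\wedge\Hodge\phi+3d\tau_1\wedge\phi=0,\qquad
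  d\tau_1\wedge\Hodge\phi=0.
\]
Wedge the first equation with $d\tau_1$.  By the second, what remains is
$-3\abs{d\tau_1}^2\vol=0$.  Thus $d\tau_1=0$, and the first equation now
says that $d\tau_0+\tau_0\tau_1=0$, so Lemma~\ref{lem:ode} applies.

If $\tau_0\equiv0$, write $\tau_1=-d\log t$ locally.  Then $t^3\phi$ is
torsion-free by~\eqref{eq:g2conf}.  Otherwise $t=\abs{\tau_0}$ is positive
everywhere and gives $\tilde\tau_0=\pm1$, $\tilde\tau_1=0$.  This proves

\begin{theorem}\label{thm:g2}
  For a $G_2$-structure $\phi$ of class $\cX_1+\cX_4$ there are two
  possibilities.  Either $\tau_0\equiv0$ and $\phi$ is locally conformally
  parallel, or $\tau_0$ has no zeros, $\tau_1=-d\log\abs{\tau_0}$, and
  $\abs{\tau_0}^3\phi$ is nearly parallel.
\end{theorem}

\section{The almost Hermitian case}
\label{sec:herm}

Let $(M^6,g,J)$ be almost Hermitian and put $\omega=g(J\cdot,\cdot)$.
Regard the Nijenhuis tensor as the three-tensor $N(X,Y,Z)=g(N_J(X,Y),Z)$.
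The class $\cW_1+\cW_4$ is described by two conditions~\cite{GH}: $N$ is
totally skew-symmetric, and
\begin{equation}\label{eq:domega}
  d\omega=\theta\wedge\omega+\Psi+\bar\Psi,
\end{equation}
where $\theta$ is a real one-form, the Lee form, and
$\Psi=(d\omega)^{3,0}$.  The subclasses $\cW_1$ and $\cW_4$ are given by
$\theta=0$ and by $\Psi=0$.  We set
\[
  f:=\tfrac16\abs\Psi^2,
\]
the Hermitian norm being the one for which the product of the three
members of a unitary coframe has length one.  For a positive function $t$
the structure $(tg,J)$ satisfies the same two conditions, with
\begin{equation}\label{eq:conf}
  \tilde\theta=\theta+d\log t,\qquad \tilde\Psi=t\Psi,\qquad
  \tilde f=f/t.
\end{equation}

\subsection{Linear algebra}

Wedging with $\omega$ is injective on two-forms, and wedging with
$\omega^2$ is injective on one-forms.  For a $q$-form $\gamma$ we have
$\gamma\wedge\Psi=\gamma^{0,q}\wedge\Psi$.  Where $\Psi\ne0$, wedging with
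$\Psi$ is an isomorphism $\Lambda^{0,q}\to\Lambda^{3,q}$.

\subsection{The Nijenhuis tensor}

The skew-symmetry of $N$ enters through the following standard
computation; compare~\cite{Br2,Ve}.

\begin{lemma}\label{lem:N}
  In the class $\cW_1+\cW_4$, the tensors $N$ and $\Psi$ have the same
  zeros, and $(d\Psi)^{2,2}=-if\omega^2$.
\end{lemma}
\begin{proof}
  Take a local unitary coframe $e^1,e^2,e^3$ of $(1,0)$-forms, so that
  $\omega=i\sum e^j\wedge\bar e^j$, and abbreviate $e^k\wedge e^l$ to
  $e^{kl}$.  Up to a non-zero constant, $N$ is the real part of
  $\sum(de^j)^{0,2}\otimes\bar e^j$.  So $N$ is totally skew-symmetric
  exactly when there is a complex function $a$ with
  \[
    (de^j)^{0,2}=a\,\bar e^{kl}\qquad
    \text{for all cyclic permutations $(j,k,l)$ of $(1,2,3)$}.
  \]
  Summing over these permutations, we find
  \[
    \bar\Psi=i\sum(de^j)^{0,2}\wedge\bar e^j=3ia\,\bar e^{123},\qquad
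    (de^{123})^{2,2}=a\sum\bar e^{kl}\wedge e^{kl}=\tfrac12a\,\omega^2.
  \]
  Hence $\Psi=-3i\bar a\,e^{123}$, $f=\frac32\abs a^2$ and
  $(d\Psi)^{2,2}=-\frac32i\abs a^2\omega^2$.
\end{proof}

\section{Conformally nearly K\"ahler $6$-folds}
\label{sec:nk}

\begin{lemma}\label{lem:key}
  On a $6$-manifold of class $\cW_1+\cW_4$ one has $df+f\theta=0$.
\end{lemma}
\begin{proof}
  A zero of $f$ is a minimum, so the equation holds there.  We therefore
  work on the open set where $f>0$.

  The form $d\Psi$ has components of types $(3,1)$ and $(2,2)$ only.  The
  first is $b\wedge\Psi$ for a unique $(0,1)$-form $b$.  Put
  $\beta=b+\bar b$, a \emph{real} one-form.  Since $\bar b\wedge\Psi=0$,
  Lemma~\ref{lem:N} gives
  \begin{equation}\label{eq:dPsi}
    d\Psi=\beta\wedge\Psi-if\omega^2.
  \end{equation}
  From~\eqref{eq:domega} and $\omega\wedge\Psi=0$ we have
  $d(\omega^2)=2\theta\wedge\omega^2$.  So applying $d$
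  to~\eqref{eq:dPsi} yields
  \[
    d\beta\wedge\Psi=i\,(df+2f\theta-f\beta)\wedge\omega^2.
  \]
  The left side has type $(3,2)$ and the right side is purely imaginary.
  Conjugation thus changes the sign of this form and turns its type into
  $(2,3)$, so both sides vanish.  The right side gives
  \begin{equation}\label{eq:beta}
    \beta=2\theta+d\log f,
  \end{equation}
  and the left side then gives $d\theta\wedge\Psi=0$.  Hence
  $(d\theta)^{0,2}=0$, and the real form $d\theta$ has type $(1,1)$.

  Now apply $d$ to~\eqref{eq:domega}.  The terms $\mp if\omega^2$ in
  $d\Psi$ and $d\bar\Psi$ cancel, leaving
  \[
    d\theta\wedge\omega+(\beta-\theta)\wedge(\Psi+\bar\Psi)=0.
  \]
  The first term has type $(2,2)$, so the $(3,1)$-part of this equation is
  $(\beta-\theta)\wedge\Psi=0$.  As $\beta-\theta$ is real, it follows
  that $\beta=\theta$.  By~\eqref{eq:beta}, $\theta=-d\log f$.
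\end{proof}

\begin{theorem}\label{thm:nk}
  For an almost Hermitian $6$-manifold $(M,g,J)$ of class $\cW_1+\cW_4$
  there are two possibilities.  Either $f\equiv0$ and $(g,J)$ is locally
  conformally K\"ahler, or $f$ has no zeros, $\theta=-d\log f$, and
  $(fg,J)$ is nearly K\"ahler.  In the second case $\Psi$ trivializes the
  canonical bundle.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:key} and~\ref{lem:ode}, either $f\equiv0$, or $f>0$
  and $\theta=-d\log f$.  In the second case~\eqref{eq:conf} with $t=f$
  gives $\tilde\theta=0$ and $\tilde f=1$, so $(fg,J)$ is nearly K\"ahler.

  In the first case $N=0$ by Lemma~\ref{lem:N}, and
  $d\omega=\theta\wedge\omega$.  Then $d\theta\wedge\omega=0$, whence
  $d\theta=0$.  Writing $\theta=-d\log t$ locally, we get $d(t\omega)=0$,
  so $(tg,J)$ is K\"ahler.
\end{proof}

\section{Proof of Theorem~\ref{main1} and Theorem~\ref{main2}}
\label{sec:proof}

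We quote two classical results.
\begin{enumerate}
\item[(a)] Nearly parallel $G_2$-manifolds and nearly K\"ahler
  $6$-manifolds are Einstein~\cite{FKMS,Gr}.
\item[(b)] If a complete Riemannian manifold of dimension at least two
  carries a function $v\not\equiv0$ with $\nabla^2v=-kvg$ for a constant
  $k>0$, then it is isometric to the round sphere of radius
  $1/\sqrt k$~\cite{Ob1}.
\end{enumerate}
By (a), the metrics named in the conclusions of the two theorems have
constant scalar curvature.

Conversely, let $g$ have constant scalar curvature $s$, and let
$n=\dim M$.  By~\eqref{eq:g2conf} and~\eqref{eq:conf}, a locally
conformally nearly parallel or nearly K\"ahler structure lies in
$(\cX_1+\cX_4)\setminus\cX_4$ or $(\cW_1+\cW_4)\setminus\cW_4$.  So in all
cases the second alternative of Theorem~\ref{thm:g2} or
Theorem~\ref{thm:nk} holds.  Put $u=\abs{\tau_0}^{-1}$ or $u=f^{-1/2}$,
respectively.  Then $u^{-2}g$ is Einstein by (a), and the Lee form is a
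constant multiple of $d\log u$.  If $u$ is constant, the given structure
is nearly parallel or nearly K\"ahler.

Suppose that $u$ is not constant.  We follow Obata~\cite{Ob2}, see
also~\cite{LP}.  Let $E$ be the trace-free Ricci tensor of $g$, and put
$v=\frac1n\Delta u$, where $\Delta=\tr\nabla^2$.  The Einstein condition
for $u^{-2}g$ reads
\[
  uE+(n-2)(\nabla^2u-vg)=0.
\]
The contracted Bianchi identity gives $\Div E=\frac{n-2}{2n}\,ds=0$.
Therefore
\[
  \int_M u\abs E^2=-(n-2)\int_M\langle E,\nabla^2u\rangle
  =(n-2)\int_M\langle\Div E,du\rangle=0.
\]
So $E=0$ and $\nabla^2u=vg$.  The identity
$\Div\nabla^2u=d\Delta u+\Ric(\nabla u,\cdot)$ now becomes $dv=-k\,du$,
with $k=s/(n(n-1))$.  Consequently $\nabla^2v=-kvg$.  Since $u$ is not
constant and $M$ is compact, $v\not\equiv0$.  Finally,
\[
  0<n\int_Mv^2=\int_Mv\,\Delta u=k\int_M\abs{du}^2
\]
shows that $k>0$.  By (b), $(M,g)$ is a round sphere. \qed

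\begin{remark}
  Under the narrower hypothesis of local conformal equivalence, which is
  the one stated in~\cite{CI}, even Theorems~\ref{thm:g2}
  and~\ref{thm:nk} can be bypassed.  By~\eqref{eq:g2conf}
  and~\eqref{eq:conf}, the tensors $\tau_0^2g$ and $fg$ are unchanged by
  conformal rescaling.  On the local models $\tau_0$ and $f$ are non-zero
  constants~\cite{FKMS,Gr}.  So these globally defined tensors are locally
  constant multiples of the model metrics.  In particular they are
  Einstein metrics, and the argument above applies at once.  The invariant
  form $f\omega$ is, up to a constant, the canonical $(1,1)$-form that
  Bryant~\cite{Br2} attaches to $J$; see also~\cite{Ve}.
\end{remark}

\begin{remark}
  The classes $\cX_4$ and $\cW_4$ have to be excluded.  The quotient of
  $\mathbb R^n\setminus\{0\}$ by a dilation, for $n=7$ or $6$, gives a
  locally conformally parallel or K\"ahler structure on
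  $S^1\times S^{n-1}$.  Its metric is the product metric, which has
  constant scalar curvature but is not Einstein.
\end{remark}

\end{document}
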